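\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\title[Growth of universal norms]{Growth of universal norms in partial de Rham Selmer groups of $B$-pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\dR}{\mathrm{dR}}
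\newcommand{\Bdr}{\mathbf{B}_{\mathrm{dR}}}
\newcommand{\Ainf}{\mathbf{A}_{\mathrm{inf}}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\cores}{\operatorname{cor}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}
\begin{abstract}
Schneider and Steingart computed the rank of the projective limit of the partially de Rham Selmer groups of a $B$-pair along an abelian $p$-adic Lie extension. We filter this limit by the growth of denominators. For every $p$-adic Lie extension with open inertia group and every order of growth $\nu<1$, we determine the closure of the classes of order $\nu$ up to a finite dimensional space. It is given by the Harder--Narasimhan filtration of an explicit modification of the $B$-pair. The modification is minuscule for one-dimensional towers and maximal for all others.
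\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

Let $K/\QQ_p$ be finite and let $E/\QQ_p$ be a finite extension containing a normal closure of $K$. Let $K_\infty/K$ be a Galois extension whose group $\Gamma$ is a $p$-adic Lie group of dimension $d\geq1$ with open inertia subgroup. We do not assume that $\Gamma$ is abelian. Fix a uniform open normal subgroup $\Gamma_0$ contained in the inertia group, and let $K_n$ be the fixed field of $\Gamma_n=\Gamma_0^{p^n}$.

Let $W$ be an $E$-$B$-pair (cf.\ \cite{Be08,Na}) which is de Rham at $J\subseteq\Hom(K,E)$. Following Ding \cite{Di} and Schneider--Steingart \cite{SS}, put
\begin{gather*}
H^1_{g,J}(K_n,W)=\ker\Big(H^1(K_n,W)\to\prod_{\sigma\in J}H^1(K_n,W_{\dR,\sigma})\Big),\\
X(W)=H^1_{\mathrm{Iw},g,J,\nabla}(W)=\varprojlim_n H^1_{g,J}(K_n,W).
\end{gather*}
The first main result of \cite{SS} says that, for abelian $\Gamma$, this is a coadmissible module over $\mathcal D_\infty=\varprojlim E[\Gamma/\Gamma_n]$ of rank
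\[
r(W)=[K:\QQ_p]\rank(W)-N(W),
\]
where $N(W)$ is the number of non-positive Hodge--Tate weights at $J$.

Suppose that $W$ comes from a representation $V$ with lattice $T$. The integral classes usually account for a small part of this rank. For the cyclotomic tower and $J=\Hom(K,E)$, it is deduced in \cite[Theorem 2]{SS} from Berger's theorem \cite{Be05} that they contribute $[K:\QQ_p]\dim\Fil^1V$, where $\Fil^1V$ is the largest subrepresentation with weights $\geq1$. The other classes have unbounded denominators, and the purpose of this article is to determine how fast these grow.

Let $\nu\geq0$ be rational. We say that $(y_n)\in X(V)$ has \emph{order $\nu$} if there is a constant $c$ such that $p^{\lceil n\nu\rceil+c}y_n$ comes from $H^1(K_n,T)$ for all $n$. Definition \ref{def:order} extends this notion to all $B$-pairs. Let $X_\nu(W)$ be the space of classes of order $\nu$, and $\overline{X_\nu(W)}$ its closure in $X(W)$. Order $0$ gives the usual universal norms. At the other end $\overline{X_d(V)}=X(V)$, as one sees from the systems $y_n=p^{-d(n-m)}\operatorname{res}(y_m)$.

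Let $W^\flat\subseteq W$ be the sub-$B$-pair obtained by shrinking $W_\dR^+$ so that each weight $w\leq0$ at $J$ is replaced by
\[
w+1\quad\text{if }d=1,\qquad\qquad 1\quad\text{if }d\geq2.
\]
We view $B$-pairs as vector bundles on the Fargues--Fontaine curve over $\QQ_p$, with slopes normalised by $\mu(tW)=\mu(W)-1$. Let $W^\nu\subseteq W$ be the saturation of the part of the Harder--Narasimhan filtration of $W^\flat$ with slopes $\geq-\nu/d$.

Two subspaces are \emph{commensurable} if their intersection has finite codimension in both. A closed submodule of $X(W)$ has \emph{rank} $r$ if its image in $H^1(K_n,W)$ has $E$-dimension $r[K_n:K]+O(1)$. This agrees with the rank of \cite{SS} for the modules called good there.

\begin{introtheorem}[cf.\ Theorem \ref{thm:main}]\label{intro:main}
Let $W$ be an $E$-$B$-pair which is de Rham at $J$, and let $0\leq\nu<1$. Then $\overline{X_\nu(W)}$ is commensurable with the image of $X(W^\nu)\to X(W)$. In particular it has rank
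\[
[K:\QQ_p]\rank(W^\nu)-N(W^\nu).
\]
\end{introtheorem}

The values of $\nu$ at which $W^\nu$ jumps are included, so the exponents are optimal and are attained. Commensurability cannot be replaced by equality, as the cyclotomic universal norms of $\QQ_p(1)$ already show.

For representations the theorem interpolates between the two ranks found in \cite{SS}. Let $\Fil^1_JV$ be the largest subrepresentation whose weights at $J$ are $\geq1$.

\begin{introtheorem}[cf.\ Corollaries \ref{cor:reps} and \ref{cor:modular}]
Let $V\neq 0$ be de Rham at $J$ and let $h=\dim_{\QQ_p}V$.
\begin{enumerate}[(i)]
\item If $\nu<\min(1,d/h)$, then $\overline{X_\nu(V)}$ has rank $[K:\QQ_p]\dim_E\Fil^1_JV$.
\item If $d=1$, then $\overline{X_{1-1/h}(V)}$ has finite codimension in $X(V)$.
\item Let $d=1$ and $J=\Hom(K,E)$. Let $V_0$ be an irreducible two-dimensional crystalline representation of $G_{\QQ_p}$ with weights $0,1-k$ and Frobenius trace $a_p$, and let $V=V_0(j)$ with $1\leq j\leq k-1$. Then the rank of $\overline{X_\nu(V)}$ jumps from $0$ to $r(V)$ at $\nu=\min(v_p(a_p),\frac12)$.
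\end{enumerate}
\end{introtheorem}

Corollary \ref{cor:LT} gives an application to the Lubin--Tate module $M^{\Psi=1}$ studied in the second part of \cite{SS}. For $d=1$ our results cover all orders of growth of representations. For $d\geq2$ and $1\leq\nu<d$ we prove only one inclusion of Theorem \ref{intro:main}, and we do not determine $\overline{X_\nu(W)}$ in that range.

Most earlier work concerns order $0$. Coates and Greenberg \cite{CG} treat abelian varieties, and Ponsinet \cite{Po25} treats non-negative weights, over deeply ramified extensions. Berger \cite{Be05,Be26} treats arbitrary weights over extensions containing a twisted cyclotomic tower. Positive orders occur in Hazewinkel's work \cite{Ha} on norm maps of one-dimensional formal groups in $\ZZ_p$-extensions, where the exponent is $1-1/h$ for height $h$. They also occur in the cyclotomic theory of Perrin-Riou \cite{PR94,PR00} and Colmez \cite{Co}, from which we take the use of tempered distributions as coefficients. The modification that we use for $d\geq2$ is the partial analogue of Ponsinet's. He also related universal norms to the density of $K_\infty$ in the invariants of $\Bdr^+$ (cf.\ \cite{Po24}). Berger \cite{Be23} showed that this density fails for $d=1$.

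We outline the proof. Classes of order $\nu$ are linear forms on the Galois cohomology $H^1_\nu$ of $W^*(1)$ with coefficients in the H\"older functions on $\Gamma$. In Section \ref{sec:holder} we show that $H^1_\nu$ vanishes for slopes $>\nu/d$ and is Hausdorff for slopes $\leq\nu/d$. For formal groups this holds because one step in the tower is the $d$-th power of Frobenius modulo a fixed ideal. The estimates are uniform under finite base change, so they pass to all $B$-pairs by approximation.

The Selmer condition is orthogonality to the exponentials of elements of $K_\infty$. In Section \ref{sec:closure} we therefore compute the closure of $K_\infty$ in the H\"older vectors of $\Bdr^+/t^{b+1}$. It is the whole space if $d\geq2$, and a compact perturbation of the last step of the filtration if $d=1$. This accounts for the two modifications. Section \ref{sec:main} combines the two results.

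\section{General notation and preliminaries}

We normalise $v(p)=1$ and $|p|=1/p$. We put $G_n=G_{K_n}$, write $\fd_F$ for the different of $F/\QQ_p$, and denote the cyclotomic character by $\chi$. It has Hodge--Tate weight $1$. The notation $a\ll b$ means $a\leq Cb$ for some constant $C$, and $a\asymp b$ means $a\ll b\ll a$.

A \emph{Banach representation} $M$ is a $\QQ_p$-Banach space with a continuous isometric action of $G_K$. Only the equivalence class of its norm matters. For $x\in M$ put
\[
\omega_n(x)=\sup_{g\in G_n}\|gx-x\|.
\]

\subsection{Ramification}
We use the following results of Ax and Tate \cite{Ax,Ta}, valid for every finite $F/\QQ_p$.
\begin{enumerate}[(T1)]
\item Every $x\in\CC_p$ is within $p^2\sup_{g\in G_F}|gx-x|$ of an element of $F$.
\item $H^1(F,\CC_p)$ is one-dimensional over $F$ with basis $\log\chi$, and $\CC_p(j)$ has no cohomology for $j\neq0$.
\item For $i\geq2$, the group $H^i(F,\cO_{\CC_p})$ is killed by a power of $p$ independent of $F$.
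\end{enumerate}
The last statement is Tate's almost \'etale descent to the cyclotomic $\ZZ_p$-extension of $F$, whose group has cohomological dimension one.

Let
\[
\rho(F)=\inf_{z\in\CC_p}\ \sup_{g\in G_F}|\log\chi(g)-(gz-z)|
\]
be the norm of the class of $\log\chi$. It is positive, because finite dimensional cohomology groups of Banach complexes are Hausdorff.

\begin{lem}\label{lem:ram}
There is an ideal $\fa=\{v\geq c\}$ of $\cO_{\CC_p}$, with $0<c<1$, with the following property. For every finite $K'/K$ there is $n(K')$ such that, for $n\geq n(K')$, the field $K'_n=K'K_n$ satisfies $\Gal(K'K_\infty/K'_n)=\Gamma_n$ and:
\begin{enumerate}[(i)]
\item $|\fd_{K'_n}|\asymp p^{-n}$ and $\rho(K'_n)\asymp p^{-n}$, with constants independent of $K'$ and $n$.
\item Modulo $\fa$, the group $\Gamma_n$ acts trivially on $\cO_{K'_{n+1}}$, and $x\mapsto x^{p^d}$ maps $\cO_{K'_{n+1}}$ onto $\cO_{K'_n}$.
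\end{enumerate}
\end{lem}
\begin{proof}
First take $K'=K$, and let $e$ be the absolute ramification index of $K_0$. Sen's theorem \cite{Sen} gives an $s$ such that the upper ramification groups of $K_\infty/K_0$ satisfy $\Gamma_0^{(ne+s)}\subseteq\Gamma_n\subseteq\Gamma_0^{(ne-s)}$. The formula
\[
e\,v(\fd_{F/K_0})=\int_{-1}^\infty\big(1-|\Gal(F/K_0)^{(u)}|^{-1}\big)\,du
\]
gives $v(\fd_{K_n})=n+O(1)$. The upper breaks of $K_n(\mu_{p^n})/K_0$ are at most $ne+O(1)$, so the same formula shows that $K_n(\mu_{p^n})/K_n$ has bounded different. The image of $\Gamma_n$ in $\Gal(K_{n+1}/K_0)$ lies in the lower ramification group of index $\psi_{K_{n+1}/K_0}(ne-s)\gg p^{dn}$. Hence there is $c\in(0,1)$ with $v(gx-x)\geq2c$ for $g\in\Gamma_n$, $x\in\cO_{K_{n+1}}$ and $n$ large.

For general $K'$ we have $v(\fd_{K'_n/K_n})\to0$, because $K_\infty$ is deeply ramified (cf.\ \cite[\S2]{CG}). Moreover $\fd_{K'_n/K_n}\cO_{K'_{n+1}}\subseteq\cO_{K'_n}\cO_{K_{n+1}}$. This gives the first halves of (i) and (ii). The norm of $K'_{n+1}/K'_n$ is then congruent to $x\mapsto x^{p^d}$ modulo $\fa$, and it preserves uniformisers. This gives the second half of (ii), as in the theory of the field of norms \cite{Wi}.

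For a finite extension $F'/F$, corestricting $\alpha\log\chi$ for $\alpha\in\cO_{F'}$ gives
\[
|\fd_{F'/F}|\,\rho(F)\leq\rho(F')\leq\rho(F).
\]
Applied to $K'_n/\QQ_p$, this is the lower bound for $\rho(K'_n)$. Applied to $K'_n/K_n$ and $K_n(\mu_{p^n})/K_n$, it gives $\rho(K'_n)\leq\rho(K_n)\ll\rho(K_n(\mu_{p^n}))\leq p^{-n}$.
\end{proof}

\subsection{Preliminaries on $B$-pairs}\label{sec:Bpairs}
We identify $B$-pairs with $G_K$-equivariant vector bundles on the Fargues--Fontaine curve, and refer to \cite{FF,Fo} for the following facts. The global sections $H^0(\cF)$ of such a bundle form a Banach representation. A short exact sequence of equivariant sheaves whose first term has slopes $\geq0$ gives a short exact sequence of Banach representations. Tensor products of semistable bundles are semistable. The semistable bundles of slope $0$ are the $V'\otimes\cO$, with $V'$ a finite dimensional representation.

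We also use Tate duality and the Euler--Poincar\'e formula for $B$-pairs (cf.\ \cite{Liu,Na}). The dimensions of $H^0(K_n,W)$ and, by duality, of $H^2(K_n,W)$ are at most $\rank(W)$.

Let $W$ be de Rham at $J$. For $\sigma\in J$, a $K$-basis $(e_i)$ of $H^0(G_K,W_{\dR,\sigma})$ adapted to the Hodge filtration gives $W^+_{\dR,\sigma}=\bigoplus t^{w_i}\Bdr^+e_i$. We define sub-$E$-$B$-pairs
\[
W^{\max}\subseteq W^{\min}\subseteq W
\]
by replacing every exponent $w_i\leq0$ by $1$, respectively by $w_i+1$. They depend only on the Hodge filtration. Thus $W^\flat=W^{\min}$ if $d=1$, and $W^\flat=W^{\max}$ if $d\geq2$.

Put $B_m=\Bdr^+/t^m$ and
\[
\cU=W^*(1),\qquad \cU^\sharp=(W^\flat)^*(1),\qquad Q=(W^{\max})^*(1)/\cU,\qquad Q'=\cU^\sharp/\cU.
\]
Then $Q$ is a direct sum of modules $B_{b+1}$, one for each exponent $w_i=-b\leq0$. If $d\geq2$, then $Q'=Q$. If $d=1$, then $Q'$ is the sum of the submodules $t^bB_{b+1}$. Let $\delta\colon Q^{G_n}\to H^1(K_n,\cU)$ be the connecting map, and abbreviate $S_n(W)=H^1_{g,J}(K_n,W)$.

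\begin{lem}\label{lem:selmer}\leavevmode
\begin{enumerate}[(i)]
\item $S_n(W)$ is the annihilator of $\delta(Q^{G_n})$, and its $E$-dimension is $r(W)[K_n:K]+O(1)$.
\item Let $0\to W'\to W\to W''\to0$ be exact. Then $W'$ and $W''$ are de Rham at $J$, and the sequence stays exact after applying $(-)^\flat$. The sequence $S_n(W')\to S_n(W)\to S_n(W'')$ is exact, and its first map has a kernel of bounded dimension.
\end{enumerate}
\end{lem}
\begin{proof}
(i) This is essentially in \cite[\S2]{SS}. Let $\sigma\in J$. By (T2), $H^1(K_n,W^+_{\dR,\sigma})$ injects into $H^1(K_n,W_{\dR,\sigma})$ and into $H^1(K_n,(W/W^{\max})_\sigma)$. So $S_n(W)$ is the image of $H^1(K_n,W^{\max})$, and the first claim follows by duality. The space $Q^{G_n}$ has $E$-dimension $N(W)[K_n:K]$, and $\ker\delta$ has bounded dimension. The second claim now follows from the Euler--Poincar\'e formula.

(ii) A dimension count shows that $W'$ and $W''$ are de Rham at $\sigma\in J$, and that the filtered spaces $H^0(G_K,(-)_{\dR,\sigma})$ form a strict exact sequence. So the sequence of lattices $(-)^+_{\dR,\sigma}$ splits equivariantly. This gives both exactness statements. The kernel is contained in the image of $H^0(K_n,W'')$.
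\end{proof}

\subsection{Classes of order $\nu$}
For a Banach representation $M$, let $C^\nu(\Gamma,M)$ be the space of functions $f\colon\Gamma\to M$ with $p^{n\nu}\operatorname{osc}_n(f)\to0$, where
\[
\operatorname{osc}_n(f)=\sup_{\gamma\in\Gamma,\ \gamma'\in\Gamma_n}\|f(\gamma\gamma')-f(\gamma)\|.
\]
It is a Banach space for $\|f\|_\nu=\max(\sup\|f\|,\sup_np^{n\nu}\operatorname{osc}_n(f))$, and the locally constant functions are dense. The group $G_K$ acts by $(gf)(\gamma)=gf(g^{-1}\gamma)$. This commutes with the continuous action of $\Gamma$ by right translation. Evaluation at $1$ identifies the $G_K$-invariants with the space of \emph{H\"older vectors}
\[
M^\nu=\{x\in M:\ p^{n\nu}\omega_n(x)\to0\},\qquad\|x\|_\nu=\max\big(\|x\|,\sup_np^{n\nu}\omega_n(x)\big).
\]
Short exact sequences of $\QQ_p$-Banach spaces split, so $C^\nu(\Gamma,-)$ is exact. We put $H^i_\nu(M)=H^i(G_K,C^\nu(\Gamma,M))$.

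Let $\cF$ be an equivariant bundle. Choose an equivariant bundle $\cF'\supseteq\cF$ of the same rank with slopes $\geq0$, for instance $t^{-r}\cF$ with $r$ large. The complex
\[
[H^0(\cF')\to\cF'/\cF],
\]
in degrees $0$ and $1$, computes the Galois cohomology of $\cF$. We call it a \emph{presentation} of $\cF$. Apply $C^\nu(\Gamma,-)$ and take continuous $G_K$-cochains. This gives a complex of Banach spaces $C^\bullet_\nu(\cF)$, with differential $\dd$ and cohomology $H^i_\nu(\cF)$.

Enlarging $\cF'$ gives a termwise split injection with contractible cokernel. So $H^i_\nu(\cF)$ and its topology do not depend on $\cF'$. By Shapiro's lemma, the inclusion of the functions on $\Gamma/\Gamma_n$ induces maps $H^i(K_n,\cF)\to H^i_\nu(\cF)$, which are compatible with restriction.

\begin{defn}\label{def:order}
By Tate duality, an element of $\varprojlim H^1(K_n,W)$ is a $\QQ_p$-linear form on $\varinjlim H^1(K_n,\cU)$. It has \textbf{order} $\nu$ if it is induced by a continuous linear form on $H^1_\nu(\cU)$. We denote by $X_\nu(W)$ the set of elements of $X(W)$ of order $\nu$.
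\end{defn}
This is an $E[\Gamma]$-submodule, functorial in $W$. Proposition \ref{prop:denominators} shows that for representations we recover the definition given in the introduction.

\section{H\"older cohomology of $B$-pairs}\label{sec:holder}

\subsection{Telescopes}\label{sec:tel}
Fix $k\geq1$ with $\nu k\in\ZZ$, and put $q=p^{\nu k}$. Let $K'/K$ be finite and let $m\geq n(K')$. Put
\[
F_i=K'_{m+ik},\qquad G'=G_{F_0},\qquad I_i=C(\Gamma_m/\Gamma_{m+ik},\ZZ_p),\qquad\Pi=\sum_{i\geq0}q^iI_i\subseteq C(\Gamma_m,\ZZ_p).
\]
Choose increasing sets of representatives for the groups $\Gamma_m/\Gamma_{m+ik}$. Let $I'_0=I_0$, and let $I'_{i+1}\subset I_{i+1}$ consist of the functions vanishing on the $i$-th set. Then $I_{i+1}=I_i\oplus I'_{i+1}$ and $\Pi=\bigoplus q^iI'_i$. This has two consequences.

First, if $M^\circ$ is a bounded open lattice in $M$, then the $p$-adic completion of $\Pi\otimes M^\circ$ is a bounded open lattice in $C^\nu(\Gamma_m,M)$.

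Second, for a direct system $A=(A_i)$ with transition maps $\operatorname{res}$, define the endomorphism $\partial$ of $\bigoplus A_i$ by $\partial x=qx-\operatorname{res}(x)$. Let $T_1(A)$ be its kernel and $T_0(A)$ its cokernel. Then $T_1(I)=0$, and $(f_i)\mapsto\sum q^if_i$ identifies $T_0(I)$ with the free module $\Pi$. For a discrete $p$-primary $G'$-module $N$, Shapiro's lemma therefore gives exact sequences
\begin{equation}\label{eq:tel}
0\to T_0(H^j(F_\bullet,N))\to H^j(G',\Pi\otimes N)\to T_1(H^{j+1}(F_\bullet,N))\to0.
\end{equation}

In this section a group is called \emph{bounded} if it is killed by a power of $p$ independent of $K'$, $m$ and $i$. Two systems are \emph{equivalent} if they are linked by a fixed finite chain of maps with bounded kernels and cokernels. By the snake lemma, $T_0$ and $T_1$ preserve equivalence.

Let $q'\geq1$ be a power of $p$. A projective system $(P_i)$ of abelian pro-$p$ groups has \emph{type} $q'$ if its transition maps are $q'\sigma$ with $\sigma\colon P_{i+1}\to P_i$ continuous and surjective. We use the same term for the Pontryagin dual direct system.

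\begin{lem}\label{lem:type}
If $(P_i)$ has type $q'$, then the cokernel of $q-q'\sigma$ on $\prod P_i$ is killed by $q$. If $q'>q$, so is the kernel. Dually, if a direct system $A$ has type $q'$, then $qT_1(A)=0$, and $qT_0(A)=0$ if $q'>q$.
\end{lem}
\begin{proof}
If $q'>q$, the map is $q(1-(q'/q)\sigma)$, and the second factor is invertible. If $q'\leq q$, the map is $q'(q/q'-\sigma)$. The second factor is surjective, since one can solve for the components one after another.
\end{proof}

\begin{prop}\label{prop:denominators}
Let $V$ be a representation with stable lattice $T$. An element $y\in\varprojlim H^1(K_n,V)$ has order $\nu$ if and only if there is a $c$ such that $p^{\lceil n\nu\rceil+c}y_n$ comes from $H^1(K_n,T)$ for all $n$.
\end{prop}
\begin{proof}
A class in $H^1(K_n,T^*(1))$ is represented in $C^1_\nu(V^*(1))$ by a cocycle of norm $\ll p^{n\nu}$. So the condition is necessary, by Tate duality.

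For the converse take $K'=K$, and take $m$ so large that $\Gamma_m$ acts trivially on $T^H/p^2$, where $H=G_{K_\infty}$. Let $B=V^H/T^H$, which has finite index in $(V/T)^H$. For $n\geq m$ and $\gamma\in\Gamma_n$, the operator $1+\gamma+\dots+\gamma^{p-1}$ on $T^H$ is $p$ times a unit of $\ZZ_p[\gamma]$. Hence multiplication by $p$ maps $B^{\Gamma_{n+1}}$ onto $B^{\Gamma_n}$.

If $d=1$, it follows that the corestriction $B^{\Gamma_{n+1}}\to B^{\Gamma_n}$ is surjective. If $d\geq2$, the corestriction is multiplication by $p^d$. Indeed $\gamma\mapsto\gamma x-x$ is a homomorphism $\Gamma_n/\Gamma_{n+1}\cong\mathbb F_p^d\to B[p]$, and its values add up to zero. In both cases the finite groups $B^{\Gamma_{m+ik}}/\mathrm{div}$ form a system of type $p^{(d-1)k}$. This system maps to $H^1(F_i,T)_{\mathrm{tors}}$ with bounded cokernel.

After scaling $y$, choose lifts $\tilde y_i\in H^1(F_i,T)$ of $q^iy_{m+ik}$. The classes $q\tilde y_i-\cores(\tilde y_{i+1})$ are torsion. By Lemma \ref{lem:type} we can make them zero, by scaling once more and changing the lifts. Then $(\tilde y_i)$ is a character of $T_0(H^1(F_\bullet,N))$, where $N=V^*(1)/T^*(1)$. By \eqref{eq:tel} it extends to a character of $H^1(G',\Pi\otimes N)$.

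We obtain compatible maps $H^1(G',\Pi\otimes T^*(1)/p^j)\to\ZZ/p^j$, and hence a continuous linear form on $H^1(G',C^\nu(\Gamma_m,V^*(1)))=H^1_\nu(V^*(1))$. It induces $y$.
\end{proof}

\subsection{The field $\CC_p$ and formal groups}
Let $\lambda=a/h\in(0,1)$ be in lowest terms. Choose a formal $p$-divisible group $\cG$ over $\ZZ_p$, of dimension $a$ and height $h$, on whose special fibre $\mathrm{Frob}^h=p^a$. Its dual $\cG^\vee$ is formal and satisfies $\mathrm{Frob}^h=p^{h-a}$. There is an exact sequence of equivariant sheaves
\begin{equation}\label{eq:pdiv}
0\to V_p\cG\otimes\cO\to\cE_\lambda\to\CC_p^a\to0,
\end{equation}
where $\cE_\lambda$ is semistable of slope $\lambda$ and $H^0(\cE_\lambda)$ is the universal cover $M_\lambda=\varprojlim_p\cG(\cO_{\CC_p})$ (cf.\ \cite[\S5.1]{SW}).

Let $M_\lambda^\circ$ be the preimage of $\cG(p^2\cO_{\CC_p})$. The logarithm identifies $\cG(p^2\cO_{\CC_p})$ with $(p^2\cO_{\CC_p})^a$, so $M_\lambda^\circ$ is a bounded open lattice. For $M=\CC_p$ put $M^\circ=\cO_{\CC_p}$. In \S\ref{sec:tel} we take $k$ divisible by $h$.

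\begin{prop}\label{prop:uniform}
There is a $c$, independent of $K'$, $m$ and $j$, such that the following hold.
\begin{enumerate}[(i)]
\item Let $\nu<1$, and let $M=\CC_p$, or $M=M_\lambda$ with $\lambda>\nu/d$. Then
\[p^cH^1(G',\Pi\otimes M^\circ/p^j)=0.\]
\item Let $M=M_\lambda$ with $\lambda=\nu/d$. Then $p^cH^0(G',\Pi\otimes M^\circ/p^j)$ is finite.
\end{enumerate}
\end{prop}
\begin{proof}
Put $N=M/M^\circ$, so that $M^\circ/p^j\cong N[p^j]$. For (i) it suffices to bound $H^1(G',\Pi\otimes N)$, and to bound $H^0(G',\Pi\otimes N)/p^j$ independently of $j$. For (ii) it suffices to show that $p^cH^0(G',\Pi\otimes N)$ is finite. We compute the terms of \eqref{eq:tel}.

\emph{The case $N=\CC_p/\cO_{\CC_p}$.} By (T1), $H^0(F_i,N)$ is equivalent to the divisible group $F_i/\cO_{F_i}$. By (T3), $H^2(F_i,N)$ is bounded, and $H^1(F_i,N)$ is equivalent to the quotient of $F_i\log\chi$ by the image of $H^1(F_i,\cO_{\CC_p})$. The class of $x\log\chi$ has norm $|x|\rho(F_i)$. So by Lemma \ref{lem:ram}(i) this system is equivalent to $(F_i/\fd_{F_i}^{-1})$, which is dual to $(\cO_{F_i},\Tr)$.

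The system $(\cO_{F_i},\Tr)$ is equivalent to $(p^{m+ik}\fd_{F_i}^{-1},\Tr)$. The latter has type $p^k$, since the trace is surjective on inverse differents. Now (i) follows from Lemma \ref{lem:type}, as $p^k>q$.

\emph{The case $N=\cG(\cO_{\CC_p})/\cG(p^2\cO_{\CC_p})$.} Put $q'=p^{\lambda dk}$. Let $A_i$ be the image of $\cG(\cO_{F_i})$ in $\cG(\cO_{\CC_p})/\cG(\fa)$, and define $A_i^\vee$ in the same way for $\cG^\vee$. These groups are finite. Modulo $\fa$, multiplication by $q'$ on $\cG$ is $\mathrm{Frob}^{dk}$. So Lemma \ref{lem:ram}(ii) gives
\[
q'A_{i+1}=A_i.
\]
By the same lemma the norm $A^\vee_{i+1}\to A^\vee_i$ is multiplication by $p^{dk}=q'\,\mathrm{Frob}^{dk}$. Hence $(A_i^\vee)$ has type $q'$.

For each $r$, the group $\cG(\fa)/\cG(p^r\cO_{\CC_p})$ is bounded, and likewise for $\cG^\vee$. Therefore a fixed multiple of any element of $H^0(F_i,N)$ has coordinates which are invariant modulo $p^4$. By (T1) it comes from $\cG(\cO_{F_i})$. So $H^0(F_\bullet,N)$ is equivalent to $A$.

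Write $[x]_i$ for the class in $T_0(A)$ of $x\in A_i$. For $x\in A_{i+1}$ we have
\[
q'[x]_{i+1}=q[q'x]_i.
\]
If $q'>q$, this shows that $qT_0(A)$ is divisible. If $q'=q$, it shows that $qT_0(A)$ lies in the image of $A_0$, and hence is finite.

Next consider the sequence $0\to\cG[p^\infty]\to N\to(\CC_p/p^2\cO_{\CC_p})^a\to0$. The group $H^2(F_i,\cG[p^\infty])$ is dual to $H^0(F_i,T_p\cG^\vee)=0$. So $H^2(F_i,N)$ is bounded.

The image of $F_i^a$ in $H^1(F_i,\cG[p^\infty])$ is the Kummer image $\cG(\cO_{F_i})\otimes\QQ_p/\ZZ_p$. Its annihilator in $H^1(F_i,T_p\cG^\vee)$ is $\cG^\vee(\cO_{F_i})$ (cf.\ \cite[3.8 and 3.10.1]{BK}). Thus, up to equivalence, $H^1(F_\bullet,N)$ is an extension of $H^1(F_\bullet,\CC_p/\cO_{\CC_p})^a$ by the dual of $(\cG^\vee(\cO_{F_i}))$. The system $(\cG^\vee(\cO_{F_i}))$ is an extension of $(A_i^\vee)$ by a system which the logarithm makes equivalent to $(\cO_{F_i},\Tr)^{h-a}$.

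So $H^1(F_\bullet,N)$ has a three-step filtration whose graded pieces are equivalent to systems of type $p^k$ or $q'$. By Lemma \ref{lem:type}, $T_1(H^1(F_\bullet,N))$ is always bounded, and $T_0(H^1(F_\bullet,N))$ is bounded if $q<\min(p^k,q')$. Both claims now follow from \eqref{eq:tel}.
\end{proof}

\subsection{Arbitrary slopes}
\begin{thm}\label{thm:slopes}
Let $\cF$ be an equivariant bundle.
\begin{enumerate}[(i)]
\item Let $\nu<1$. Then $H^1_\nu$ vanishes on $\Bdr^+$-representations of finite length. If all slopes of $\cF$ are $>\nu/d$, then $H^1_\nu(\cF)=0$.
\item Let $\nu<d$. If all slopes of $\cF$ are $\leq\nu/d$, then $H^0_\nu(\cF)$ is finite dimensional and $H^1_\nu(\cF)$ is Hausdorff.
\end{enumerate}
\end{thm}
\begin{proof}
We first extend Proposition \ref{prop:uniform} to twists. Let $M$ and $c$ be as there. If $M=\CC_p$, let $M'$ be a finite dimensional semilinear $\CC_p$-representation. If $M=M_\lambda$, let $M'=M_\lambda\otimes V'$ for a finite dimensional representation $V'$.

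Since $c$ does not depend on $K'$, we can choose $K'$ and a $G_{K'}$-stable lattice $M'^\circ$ such that $M'^\circ/p^{c+1}$ is a finite direct sum of copies of $M^\circ/p^{c+1}$ as a $G_{K'}$-module. As a $G'$-module, $C^\nu(\Gamma,M')$ is a finite sum of copies of $C^\nu(\Gamma_m,M')$. Both conclusions descend from the open subgroup $G'$ to $G_K$. So we may work with $G'$-cochains with values in $C^\nu(\Gamma_m,M')$, normed by the completion of $\Pi\otimes M'^\circ$.

In the situation of Proposition \ref{prop:uniform}(i), an integral $1$-cocycle $x$ can be written as $x=p^{-c}\dd f+px'$, with $f$ integral and $x'$ an integral cocycle. Iterating gives $H^1_\nu(M')=0$.

In the situation of Proposition \ref{prop:uniform}(ii), the integral $f$ with $\dd f\equiv0\bmod p^{c+1}$ reduce modulo $p$ to a finite subspace. Lift a basis of a complement of this subspace. The closed span of the lifts has finite codimension, and on it $\|\dd f\|\geq p^{-c}\|f\|$. So $\dd$ has finite dimensional kernel and closed image in degree $0$. This is the conclusion of (ii) for $M'$. The same argument applies to $\nu=0$ and $M'=V'$, since $C(\Gamma,T'/p)^{G_K}$ is finite for a stable lattice $T'\subset V'$.

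(i) The claim on $\Bdr^+$-representations follows by d\'evissage. For the second claim we may assume that $\cF$ is semistable. Write its slope as $\lambda_1+\dots+\lambda_s$, with $\lambda_i\in(0,1)\cap\QQ$ and $\lambda_1>\nu/d$, and put $\cE=\bigotimes\cE_{\lambda_i}$. Then $\cE^*\otimes\cF=V'\otimes\cO$ for some $V'$, and $\cF$ is a direct summand of $\cE\otimes V'$. By \eqref{eq:pdiv}, this bundle contains some $\cE_{\lambda_1}\otimes V''$ with quotient of finite length. So its $H^1_\nu$ vanishes.

(ii) The conclusion is equivalent to the following: every bounded sequence $(f_i)$ in $C^0_\nu(\cF)$ for which $(\dd f_i)$ converges has a convergent subsequence. Presentations by $t^{-r}\cF$ are exact in $\cF$ for large $r$. Hence this property passes to extensions and to saturated subbundles, and we may assume that $\cF$ is semistable.

The section of $(V_p\cG)^*\otimes\cE_\lambda$ given by \eqref{eq:pdiv} vanishes nowhere, because $a<h$. Tensoring with finitely many such bundles embeds $\cF$ as a saturated subbundle of a semistable bundle of slope exactly $\nu/d$. If $\nu=0$, this bundle is some $V'\otimes\cO$. Otherwise it is a direct summand of some $\cE_{\nu/d}\otimes V'$. Both cases were treated above.
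\end{proof}

\section{The closure of $K_\infty$ in the H\"older vectors of $\Bdr^+$}\label{sec:closure}

In this section we fix rational numbers $0\leq\nu<\nu'<1$ and an integer $b\geq0$. We give $B_m$ the norm whose unit ball is the image of $\Ainf$. By Theorem \ref{thm:slopes}(i) the maps $B_{m+1}^\nu\to B_m^\nu$ are surjective, and likewise for $\nu'$.

\subsection{Elements of trace zero}
For $n\geq1$ let $\pi_n$ be a uniformiser of $K_n$, and let $\tilde\pi_n\in\Ainf$ be a lift. Let $P_n$ be the Eisenstein polynomial of $\pi_n$ over the maximal unramified subfield $K^{\mathrm{u}}$ of $K_\infty$. Then $P_n(\tilde\pi_n)$ generates $\ker\theta\subset\Ainf$. For $f\in K^{\mathrm u}[X]$, Newton's formula gives
\begin{equation}\label{eq:newton}
f(\pi_n)=f(\tilde\pi_n)-\frac{f'(\pi_n)}{P_n'(\pi_n)}P_n(\tilde\pi_n)\quad\text{in }B_2,\qquad\text{where }|P_n'(\pi_n)|\asymp p^{-n}.
\end{equation}

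In particular $\pi_n$ has norm $\asymp p^n$ in $B_2$, whereas its norm in $B_1^{\nu'}$ is at most $p^{n\nu'}$. By the open mapping theorem the surjection $B_2^{\nu'}\to B_1^{\nu'}$ is therefore not injective. Lifting a non-zero element of its kernel, we obtain a generator $\xi$ of the maximal ideal of $B_{b+2}$ with
\begin{equation}\label{eq:xi}
\omega_n(\xi)\ll p^{-n\nu'}.
\end{equation}

We also need a bound in the other direction:
\begin{equation}\label{eq:lower}
\|w\|\ll p^n\omega_n(w)\qquad\text{for }w\in\CC_p(1).
\end{equation}
To see it, write $w=zt\neq0$, and suppose that $|\chi(g)g(z)/z-1|\leq\eta\leq p^{-2}$ for all $g\in G_n$. Iwasawa's logarithm gives $|\log\chi(g)+(g-1)\log z|\leq\eta$. Hence $\eta\geq\rho(K_n)\gg p^{-n}$.

In the next two lemmas $k\geq1$ is fixed. The implied constants may depend on $k$, but not on $n$.

\begin{lem}\label{lem:smoothing}
Let $0\leq m\leq b$, and let $w\in B_{m+1}$ have image $\bar w\in B_m$. Then
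\[
\omega_n(\bar w)\ll\omega_{n+k}(w)+p^{-n\nu'}\|w\|.
\]
\end{lem}
\begin{proof}
We use induction on $m$. The case $m=0$ is trivial, so let $m\geq1$. We may assume that $n$ is large. Let $\varepsilon$ be the right-hand side, and put $\pi=\pi_{n+k}$.

By (T1) we can change $w$ by $O(\varepsilon)$ so that $\theta(w)=f(\pi)$, with $f\in K^{\mathrm u}[X]$ of degree $<\deg P_{n+k}$. For polynomials of such degree the Gauss norm satisfies $\|f\|\asymp|f(\pi)|$. In $B_2$ the element $f(\pi)$ is $G_{n+k}$-invariant, and $f(\pi)-w$ lies in $\CC_p(1)$. By \eqref{eq:lower} this difference has norm $\ll p^n\varepsilon$. Now \eqref{eq:newton} gives
\[
\|f'\|\ll p^{-n}(p^n\varepsilon+\|w\|)\ll\varepsilon.
\]

Let $g\in G_n$ and $u=g\tilde\pi-\tilde\pi$. By Lemma \ref{lem:ram}(ii) we have $\theta(u)^{p^{dk}}\in\fa$. So in $B_{m+1}$ the norms $\|u^j\|$ decrease geometrically in $j$, uniformly in $n$ and $g$. Since $\|f^{(j)}/j!\|\leq\|f'\|/|j|$ for $j\geq1$, Taylor's formula gives $\omega_n(f(\tilde\pi))\ll\varepsilon$ in $B_{m+1}$.

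Write $w-f(\tilde\pi)=\xi w'$ with $w'\in B_m$. Then $\|w'\|\ll\|w\|$, and $\omega_{n+k}(w')\ll\varepsilon$ by \eqref{eq:xi}. By induction, the image $\bar w'\in B_{m-1}$ satisfies $\omega_n(\bar w')\ll\varepsilon$. The claim follows from $\bar w=f(\tilde\pi)+\xi\bar w'$ and \eqref{eq:xi}.
\end{proof}

Let $Z_{n,k}$ be the kernel of the trace $K_{n+k}\to K_n$.

\begin{lem}\label{lem:tracezero}
For large $n$ there is a $\QQ_p$-linear bijection $\iota\colon Z_{n,k}\to Z_{n,k}$ such that, in $B_{b+1}^\nu$,
\[
\|\iota(z)-\xi^bz\|_\nu\ll p^{-n(\nu'-\nu)}|z|.
\]
\end{lem}
\begin{proof}
Let $x\in Z_{n,k}$ have norm $1$ in $B_{b+1}$, and put $\varepsilon=p^{-n\nu'}$. We have $p^{dk}x=\sum_g(x-gx)$, where $g$ runs through $\Gamma_n/\Gamma_{n+k}$. So by Lemma \ref{lem:smoothing} the image of $x$ in $B_b$ has norm $O(\varepsilon)$. Hence $x=\xi^bz+O(\varepsilon)$ with $z\in\CC_p$ and $|z|\asymp1$.

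By \eqref{eq:xi} we have $\omega_{n+k}(z)\ll\varepsilon$, so by (T1) we may take $z\in K_{n+k}$. Taking traces and using \eqref{eq:xi} again gives $\Tr(z)=O(\varepsilon)$. After subtracting $p^{-dk}\Tr(z)$ we may take $z\in Z_{n,k}$.

Do this for an orthonormal basis of $Z_{n,k}\subset B_{b+1}$. We get a linear endomorphism $x\mapsto z$ of $Z_{n,k}$ with $\|x-\xi^bz\|\ll\varepsilon\|x\|$. For large $n$ it satisfies $|z|\asymp\|x\|$, so it is bijective. Let $\iota$ be its inverse, and put $y=\iota(z)-\xi^bz$.

For $j\leq n+k$ we have $p^{j\nu}\omega_j(y)\leq p^{j\nu}\|y\|\ll p^{n\nu}\varepsilon|z|$. For $j>n+k$ we have $p^{j\nu}\omega_j(y)\ll p^{j(\nu-\nu')}|z|$ by \eqref{eq:xi}.
\end{proof}

\subsection{Computing the closure}
By \eqref{eq:xi}, multiplication by $\xi^b$ identifies $\CC_p^\nu$ with $(t^bB_{b+1})^\nu$. By (T1), $K_\infty$ is dense in $\CC_p^\nu$. By Lemma \ref{lem:ram}(i),
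\begin{equation}\label{eq:trace}
|\Tr_{K_{n+k}/K_n}(\cO_{K_{n+k}})|\asymp p^{-k},\qquad\text{uniformly in $n$ and $k$.}
\end{equation}

\begin{thm}\label{thm:closure}\leavevmode
\begin{enumerate}[(i)]
\item If $d\geq2$, then $K_\infty$ is dense in $B_{b+1}^\nu$.
\item If $d=1$, then there is a compact operator $\kappa\colon(t^bB_{b+1})^\nu\to B^\nu_{b+1}$ such that the closure of $K_\infty$ in $B_{b+1}^\nu$ is the image of $1+\kappa$.
\end{enumerate}
\end{thm}
\begin{proof}
(i) By the Hahn--Banach theorem it suffices to show that a continuous linear form $\phi$ on $B_{b+1}^\nu$ which kills $K_\infty$ is zero. Let $a_n$ be the norm of $z\mapsto\phi(\xi^bz)$ on $(K_n,|\cdot|)$. The sequence $(a_n)$ is non-decreasing and $O(p^{n\nu})$.

Choose $\alpha\in\cO_{K_{n+k}}$ with $|\Tr\alpha|\asymp p^{-k}$, the trace being taken to $K_n$. For $z\in K_n$, the element $z-p^{dk}z\alpha/\Tr\alpha$ lies in $Z_{n,k}$. So for large $n$, Lemma \ref{lem:tracezero} gives
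\[
a_n\leq\max\big(Cp^{-(d-1)k}a_{n+k},\ C_k\,p^{-n(\nu'-\nu)}\big),
\]
where $C$ does not depend on $k$. As $d-1>\nu$, we can choose $k$ with $Cp^{-(d-1)k}<p^{-\nu k}$. Iterating then gives $a_n\leq C_kp^{-n(\nu'-\nu)}$. Since $(a_n)$ is non-decreasing, it is zero.

Thus $\phi$ kills $(t^bB_{b+1})^\nu$, and it factors through the open surjection onto $B_b^\nu$. We conclude by induction on $b$.

(ii) By \eqref{eq:trace}, Tate's normalised traces $R_n\colon\widehat K_\infty\to K_n$ are uniformly bounded. So (T1) gives $|z-R_nz|\ll\omega_n(z)$. It follows that $\CC_p^\nu$ is the completed direct sum of $K_0$ and the spaces $Z_{n,1}$, where $Z_{n,1}$ carries the norm $p^{n\nu}|\cdot|$.

Define $\iota$ on $Z_{n,1}$ by Lemma \ref{lem:tracezero} for large $n$, and as the identity on the remaining summands. By that lemma, $\kappa(\xi^bz)=\iota(z)-\xi^bz$ extends to a norm limit of operators of finite rank. So $\kappa$ is compact, and $1+\kappa$ has closed image. This image contains $\iota(K_\infty)=K_\infty$ as a dense subspace.
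\end{proof}

\section{Growth of universal norms}\label{sec:main}

\subsection{Computing the classes of order $\nu$}
\begin{prop}\label{prop:pure}
Let $W$ be de Rham at $J$.
\begin{enumerate}[(i)]
\item Suppose that $\nu<1$ and that all slopes of $W^\flat$ are $<-\nu/d$. Then $X_\nu(W)$ is finite dimensional. It is zero if $d\geq2$.
\item Suppose that $\nu<d$ and that all slopes of $W^\flat$ are $\geq-\nu/d$. Then the image of $X_\nu(W)$ in $S_m(W)$ has codimension bounded independently of $m$.
\end{enumerate}
\end{prop}
\begin{proof}
We use the notation of \S\ref{sec:Bpairs}. Choose a presentation $[M\to P]$ of $\cU$ with $P\supseteq Q$. Then $[M\to P/Q']$ is a presentation of $\cU^\sharp$. Let $C^0=C^\nu(\Gamma,M)$, and let $Z^1$ be the space of cocycles in
\[
C^1_\nu(\cU)=C^1(G_K,C^\nu(\Gamma,M))\oplus C^\nu(\Gamma,P).
\]
Consider the map
\[
\Phi\colon C^0\oplus Q^\nu\to Z^1,\qquad(f,z)\mapsto\dd f+(0,z).
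\]
It commutes with right translation by $\Gamma$. For $z\in Q^{G_n}$, the cocycle $\Phi(0,z)$ represents $\pm\delta(z)$.

The restriction of $\Phi$ to $C^0\oplus Q'^\nu$ has kernel isomorphic to $H^0_\nu(\cU^\sharp)$. Its image is the kernel of $Z^1\to H^1_\nu(\cU^\sharp)$. The slopes of $\cU^\sharp$ are the negatives of those of $W^\flat$. By Theorem \ref{thm:slopes}, this restriction is therefore surjective in case (i). In case (ii) it has finite dimensional kernel and closed image.

If $d\geq2$, put $\cL=Q^\nu=Q'^\nu$. If $d=1$, let $\cL$ be the closure of $\bigcup_nQ^{G_n}$ in $Q^\nu$. In both cases $\cL$ is closed and $\Gamma$-stable. By Theorem \ref{thm:closure}, $\cL=(1+\kappa)Q'^\nu$ for a compact operator $\kappa$, which is zero if $d\geq2$. Moreover $\bigcup_nQ^{G_n}$ is dense in $\cL$ whenever $\nu<1$.

Let $F$ be the kernel and $Y$ the cokernel of $\Phi$ on $C^0\oplus\cL$. Compact perturbations preserve having finite dimensional cokernel. They also preserve having finite dimensional kernel and closed image. So in case (i) the space $Y$ is finite dimensional, and zero if $d\geq2$. In case (ii) the space $F$ is finite dimensional and $Y$ is a Banach space.

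(i) Let $y\in X_\nu(W)$ be induced by a continuous form on $H^1_\nu(\cU)$. By Lemma \ref{lem:selmer}(i) this form kills every $\delta(Q^{G_n})$. By continuity it factors through $Y$. Hence $\dim_{\QQ_p}X_\nu(W)\leq\dim_{\QQ_p}Y$.

(ii) Every continuous linear form on $Y$ induces an element of $X_\nu(W)$. By the Hahn--Banach theorem, the common annihilator of these elements in $H^1(K_m,\cU)$ is
\[
N_m=\ker\big(H^1(K_m,\cU)\to Y\big).
\]
By Lemma \ref{lem:selmer}(i) it remains to bound the dimension of $N_m/\delta(Q^{G_m})$.

Represent $x\in N_m$ by a cocycle $\tilde x\in Z^1$ which is invariant under right translation by $\Gamma_m$. Write $\tilde x=\Phi(u)$ with $u\in C^0\oplus\cL$. Then $\gamma\mapsto\gamma u-u$ is a continuous cocycle $\Gamma_m\to F$. Its class depends only on $x$, and we obtain a linear map $N_m\to H^1(\Gamma_m,F)$.

If $x$ lies in the kernel of this map, we can choose $u=(f,z)$ to be $\Gamma_m$-invariant. Then $f$ is a function on $\Gamma/\Gamma_m$ and $z\in Q^{G_m}$, so $x=\pm\delta(z)$. Since $\Gamma_m$ has $d$ topological generators, we get $\dim N_m/\delta(Q^{G_m})\leq d\dim F$.
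\end{proof}

\begin{thm}\label{thm:main}
Let $W$ be an $E$-$B$-pair which is de Rham at $J$, and let $X'$ be the image of $X(W^\nu)\to X(W)$. It has rank $r(W^\nu)$.
\begin{enumerate}[(i)]
\item If $\nu<d$, then $\overline{X_\nu(W)}\cap X'$ has finite codimension in $X'$.
\item If $\nu<1$, then $\overline{X_\nu(W)}\cap X'$ has finite codimension in $\overline{X_\nu(W)}$. If moreover $d\geq2$, then $\overline{X_\nu(W)}\subseteq X'$.
\end{enumerate}
\end{thm}
\begin{proof}
Put $W''=W/W^\nu$. By Lemma \ref{lem:selmer}(ii), $(W^\nu)^\flat$ is the part of $W^\flat$ with slopes $\geq-\nu/d$, and $(W'')^\flat$ has slopes $<-\nu/d$.

Let $Y_m$ and $Y'_m$ be the images of $X_\nu(W)$ and $S_m(W^\nu)$ in $S_m(W)$. All these finite-level spaces are finite dimensional, so $\overline{X_\nu(W)}=\varprojlim Y_m$ and $X'=\varprojlim Y'_m$. The transition maps are surjective. The rank of $X'$ is given by Lemma \ref{lem:selmer}.

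The intersection $Y_m\cap Y'_m$ contains the image of $X_\nu(W^\nu)$. By Proposition \ref{prop:pure}(ii) it has bounded codimension in $Y'_m$. By Lemma \ref{lem:selmer}(ii), the quotient $Y_m/(Y_m\cap Y'_m)$ embeds into the image of $X_\nu(W'')$ in $S_m(W'')$. If $\nu<1$, Proposition \ref{prop:pure}(i) shows that it has bounded dimension, and that it vanishes for $d\geq2$. Passing to the limit proves both claims.
\end{proof}

\subsection{Specialising to representations}
\begin{cor}\label{cor:reps}
Let $V\neq0$ be de Rham at $J$, let $W$ be its $B$-pair, and let $h=\dim_{\QQ_p}V$.
\begin{enumerate}[(i)]
\item If $\nu<\min(1,d/h)$, then $\overline{X_\nu(V)}$ is commensurable with the image of $\varprojlim H^1(K_n,\Fil^1_JV)$, which has rank $[K:\QQ_p]\dim_E\Fil^1_JV$.
\item If $d=1$, then $\overline{X_{1-1/h}(V)}$ has finite codimension in $X(V)$.
\end{enumerate}
\end{cor}
\begin{proof}
The slopes of $W^\flat\subseteq V\otimes\cO$ are $\leq0$ and have denominators at most $h$.

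In (i), $W^\nu$ therefore comes from the slope $0$ part, which is $H^0(W^\flat)\otimes\cO$. By Lemma \ref{lem:selmer}(ii), a subrepresentation of $V$ lies in $H^0(W^\flat)$ exactly when $(-)^\flat$ does not change it, that is, when its weights at $J$ are $\geq1$. So $H^0(W^\flat)=\Fil^1_JV$.

In (ii) we have $tW\subseteq W^\flat$, so the slopes of $W^\flat$ are $\geq-1$. For $\nu=1-1/h$ and $W''=W/W^\nu$, all slopes of $(W'')^\flat$ are thus equal to $-1$. As a quotient of $W$, the bundle $W''$ has slopes $\geq0$. Comparing degrees gives $(W'')^\flat=tW''$. This means that $r(W'')=0$, so $r(W^\nu)=r(W)$. Both parts now follow from Theorem \ref{thm:main}.
\end{proof}

\begin{cor}\label{cor:modular}
Let $d=1$ and $J=\Hom(K,E)$. Let $V_0$ be an irreducible two-dimensional crystalline $E$-representation of $G_{\QQ_p}$ with weights $0,1-k$ and Frobenius trace $a_p$. Let $V=V_0(j)|_{G_K}$ with $1\leq j\leq k-1$, and put $\nu_0=\min(v(a_p),\frac12)$. Then $X_\nu(V)$ is finite dimensional for $\nu<\nu_0$, and $\overline{X_{\nu_0}(V)}$ has finite codimension in $X(V)$.
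\end{cor}
\begin{proof}
The bundle $W^\flat$ has slope $-\frac12$, and its Harder--Narasimhan filtration is stable under $G_{\QQ_p}$ and $E$. The saturated rank one subobjects of $W$ over $\QQ_p$ correspond to the Frobenius eigenlines in $D_{\mathrm{cris}}(V_0)$. By irreducibility no such line is the Hodge line. So the subobject attached to an eigenvalue $\alpha$ has weight $j\geq1$ and slope $-v(\alpha)$, and it is unchanged by $(-)^\flat$.

If $v(a_p)\geq\frac12$, both eigenvalues have valuation $\geq\frac12$, and $W^\flat$ is semistable. Otherwise there is an eigenvalue in $E$ of valuation $v(a_p)$, which gives the first step of the filtration. In both cases $W^\nu=0$ for $\nu<\nu_0$, and $r(W^{\nu_0})=[K:\QQ_p]=r(W)$.
\end{proof}

\subsection{Comparison with $M^{\Psi=1}/\nabla$}
Let $K=E$ be Galois over $\QQ_p$ of degree $d\geq2$, let $K_\infty$ be a Lubin--Tate extension, and let $J$ consist of all embeddings other than the identity. Let $V$ be a $K$-analytic representation, so that it is de Rham of weight $0$ at $J$. Let $M$ be its $(\varphi_K,\Gamma_K)$-module. Schneider and Steingart prove that $M^{\Psi=1}$ is coadmissible. They deduce an injection $M^{\Psi=1}/\nabla\to X(V)$ of coadmissible modules with finite dimensional cokernel (cf.\ \cite[\S3]{SS}). We use it to speak of the order of an element of $M^{\Psi=1}/\nabla$.

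\begin{cor}\label{cor:LT}
No non-zero element of $M^{\Psi=1}/\nabla$ has order $\nu<1$. The closure of the set of elements of order $d-1$ has finite codimension. In particular the exponent $d-1$ is optimal for quadratic $K$ and $V\neq0$.
\end{cor}
\begin{proof}
Here $W^\flat$ is the twist of $W$ by an $E$-$B$-pair of rank one, and it is semistable of slope $-(d-1)/d$. So $W^\nu=0$ for $\nu<d-1$, and $W^{d-1}=W$. Now apply Theorem \ref{thm:main}, noting that $M^{\Psi=1}/\nabla$ is closed of finite codimension in $X(V)$.
\end{proof}

Order $d-1$ corresponds to denominators $(q_K/\pi_K)^n$ over the field of $\pi_K^n$-torsion points, where $q_K$ is the cardinality of the residue field. This is the factor that occurs in the Kummer theory of Berger and Fourquaux \cite{BF}.

\begin{thebibliography}{PR00}

\bibitem[Ax]{Ax} J.~Ax, \emph{Zeros of polynomials over local fields---the Galois action}, J. Algebra \textbf{15} (1970).

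\bibitem[Be05]{Be05} L.~Berger, \emph{Repr\'esentations de de Rham et normes universelles}, Bull. Soc. Math. France \textbf{133} (2005).

\bibitem[Be08]{Be08} L.~Berger, \emph{Construction de $(\varphi,\Gamma)$-modules: repr\'esentations $p$-adiques et $B$-paires}, Algebra Number Theory \textbf{2} (2008).

\bibitem[Be23]{Be23} L.~Berger, \emph{K\"ahler differentials and $\mathbf Z_p$-extensions}, arXiv:2304.09739.

\bibitem[Be26]{Be26} L.~Berger, \emph{Universal norms and de Rham representations}, arXiv:2609.09862.

\bibitem[BF]{BF} L.~Berger and L.~Fourquaux, \emph{Iwasawa theory and $F$-analytic Lubin--Tate $(\varphi,\Gamma)$-modules}, Doc. Math. \textbf{22} (2017).

\bibitem[BK]{BK} S.~Bloch and K.~Kato, \emph{$L$-functions and Tamagawa numbers of motives}, The Grothendieck Festschrift, Vol.~I, Birkh\"auser, 1990.

\bibitem[CG]{CG} J.~Coates and R.~Greenberg, \emph{Kummer theory for abelian varieties over local fields}, Invent. Math. \textbf{124} (1996).

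\bibitem[Co]{Co} P.~Colmez, \emph{Th\'eorie d'Iwasawa des repr\'esentations de de Rham d'un corps local}, Ann. of Math. \textbf{148} (1998).

\bibitem[Di]{Di} Y.~Ding, \emph{$\mathcal L$-invariants, partially de Rham families, and local-global compatibility}, Ann. Inst. Fourier \textbf{67} (2017).

\bibitem[FF]{FF} L.~Fargues and J.-M.~Fontaine, \emph{Courbes et fibr\'es vectoriels en th\'eorie de Hodge $p$-adique}, Ast\'erisque \textbf{406} (2018).

\bibitem[Fo]{Fo} J.-M.~Fontaine, \emph{Almost $\mathbb C_p$ Galois representations and vector bundles}, Tunis. J. Math. \textbf{2} (2020).

\bibitem[Ha]{Ha} M.~Hazewinkel, \emph{On norm maps for one dimensional formal groups I, III}, J. Algebra \textbf{32} (1974); Duke Math. J. \textbf{44} (1977).

\bibitem[Liu]{Liu} R.~Liu, \emph{Cohomology and duality for $(\varphi,\Gamma)$-modules over the Robba ring}, Int. Math. Res. Not. (2008).

\bibitem[Na]{Na} K.~Nakamura, \emph{Classification of two-dimensional split trianguline representations of $p$-adic fields}, Compos. Math. \textbf{145} (2009).

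\bibitem[PR94]{PR94} B.~Perrin-Riou, \emph{Th\'eorie d'Iwasawa des repr\'esentations $p$-adiques sur un corps local}, Invent. Math. \textbf{115} (1994).

\bibitem[PR00]{PR00} B.~Perrin-Riou, \emph{Repr\'esentations $p$-adiques et normes universelles. I. Le cas cristallin}, J. Amer. Math. Soc. \textbf{13} (2000).

\bibitem[Po24]{Po24} G.~Ponsinet, \emph{Bloch--Kato groups over perfectoid fields and Galois theory of $p$-adic periods}, arXiv:2412.00227.

\bibitem[Po25]{Po25} G.~Ponsinet, \emph{Universal norms and the Fargues--Fontaine curve}, Math. Ann. \textbf{392} (2025).

\bibitem[SS]{SS} M.~Schneider and R.~Steingart, \emph{Universal norms of partially de Rham $B$-pairs and perfectness in Lubin--Tate Iwasawa theory}, arXiv:2610.20445.

\bibitem[SW]{SW} P.~Scholze and J.~Weinstein, \emph{Moduli of $p$-divisible groups}, Camb. J. Math. \textbf{1} (2013).

\bibitem[Sen]{Sen} S.~Sen, \emph{Ramification in $p$-adic Lie extensions}, Invent. Math. \textbf{17} (1972).

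\bibitem[Ta]{Ta} J.~Tate, \emph{$p$-divisible groups}, Proc. Conf. Local Fields (Driebergen, 1966), Springer, 1967.

\bibitem[Wi]{Wi} J.-P.~Wintenberger, \emph{Le corps des normes de certaines extensions infinies de corps locaux; applications}, Ann. Sci. \'Ecole Norm. Sup. \textbf{16} (1983).

\end{thebibliography}
\end{document}
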